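\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{notn}[subsubsection]{Notation}
\newtheorem{convn}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Gm}{{\mathbb G_m}}
\nc{\Aone}{{\mathbb A^1}}
\nc{\D}{\on{D}}
\nc{\Gr}{\on{Gr}}
\nc{\SI}{\on{SI}}
\nc{\Hom}{\on{Hom}}
\nc{\Funct}{\on{Funct}}
\nc{\Vect}{\on{Vect}}
\nc{\DGCat}{\on{DGCat}}
\nc{\Log}{\mathrm{Log}}
\nc{\CdR}{C_{\mathrm{dR}}}
\nc{\mon}{{\mathrm{mon}}}
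\nc{\oblv}{\mathbf{oblv}}
\nc{\pr}{\mathbf{pr}}
\nc{\Av}{\mathbf{Av}}
\nc{\Id}{\mathbf{Id}}
\nc{\lp}{(\!(t)\!)}
\nc{\cA}{\mathcal A}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}
\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}
\nc{\cH}{\mathcal H}\nc{\cK}{\mathcal K}\nc{\cM}{\mathcal M}
\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}
\nc{\cQ}{\mathcal Q}\nc{\cR}{\mathcal R}\nc{\cU}{\mathcal U}
\nc{\cV}{\mathcal V}
\DeclareMathOperator*{\colim}{colim}
\nc{\pf}{\noindent\emph{Proof.} }
\nc{\done}[1]{\par\nopagebreak\hfill$\square$[#1]\par\medskip}

\begin{document}

\title[A short proof of the inv-inv duality]{Nearby cycles as a left adjoint:
a short proof of the inv-inv duality on the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Chen proved that the Verdier pairing between $U\lp$-equivariant and
$U^-\lp$-equivariant D-modules on the affine Grassmannian is perfect, and that
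its unit is a nearby cycles sheaf. We give a short proof, for all parabolics and
all Beilinson--Drinfeld Grassmannians. On monodromic objects, the functor defined
by the nearby cycles differs from the identity by an error term. Braden's theorem,
applied to subschemes of finite type, shows that the error term is left orthogonal
to every equivariant object. The error term of an equivariant object is itself
equivariant, so it vanishes.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: the limit of the diagonal}
Let $P,P^-$ be opposite parabolic subgroups of a connected reductive group $G$,
with unipotent radicals $U,U^-$. Let $\gamma$ be a central cocharacter of
$P\cap P^-$ that is positive on the roots of $U$. Through $\gamma$, the group
$\Gm$ acts on the affine Grassmannian $\Gr_G$. The graphs of the elements of $\Gm$
form a family of deformations of the diagonal. Their dualizing sheaves have a limit
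at $0\in\Aone$, namely a nearby cycles sheaf $\cK$ on $\Gr_G\times\Gr_G$.

The diagonal is the kernel of the identity functor. The main theorem of \cite{Ch}
says that its limit $\cK$ is the kernel of a projector onto the
$U^-\lp$-equivariant D-modules. The purpose of this paper is to give a short proof
of that theorem.

\subsection{Main theorems}
The first three theorems below are due to Chen. We prove them in their
Beilinson--Drinfeld form, stated in \S\ref{s-statements}.

\begin{mainthm}\label{A}
The pairing $(\cF,\cG)\mapsto\CdR(\Gr_G,\cF\otimes^!\cG)$ is the counit of a duality
between $\D(\Gr_G)^{U^-\lp}$ and $\D(\Gr_G)^{U\lp}$.
\end{mainthm}

\begin{mainthm}\label{B}
The unit of this duality is $\cK$.
\end{mainthm}

\begin{mainthm}\label{C}
The long intertwining functor
$\D(\Gr_G)^{U\lp}\to\D(\Gr_G)\to\D(\Gr_G)_{U^-\lp}$ is an equivalence. Its inverse
is given by the transpose of the kernel $\cK$.
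\end{mainthm}

Our proof explains them by a universal property.

\begin{mainthm}\label{Dthm}
On $\Gm$-monodromic objects, the functor with kernel $\cK$ is the left adjoint
$\Av_!^{U^-\lp}$ of the inclusion $\D(\Gr_G)^{U^-\lp}\subset\D(\Gr_G)$.
\end{mainthm}

\subsection{The idea of the proof}
Nearby cycles are the cone of a map from a $!$-extension to a $*$-extension.
Integrating over $\Aone$ gives a triangle of kernels $\cC\to\cA\to\cK$, in which
$\cA$ acts as the identity on monodromic objects. We have to show that the functor
$F_\cC$ kills equivariant objects.

The kernel $\cC$ is a colimit of similar kernels $\cC_Z$, indexed by $\Gm$-stable
projective subschemes $Z\subset\Gr_G$. The repeller of $Z\times\Aone$ lies over $0$,
and a $!$-extension has no nonzero maps to objects supported there. Braden's theorem
turns this into the statement that the values of $F_{\cC_Z}$ have no nonzero maps to
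equivariant objects. This property passes to colimits. If $\cF$ is equivariant, then
so is $F_\cC(\cF)$, and hence its identity map is zero.

\subsection{Relation to earlier work}

\subsubsection{Chen's proof}
Several ingredients come from \cite{Ch}, although we reprove them: the
degenerating group action that makes $\cK$ equivariant, the monodromicity of
equivariant objects, and the deduction of unipotence from equivariance. The idea
of applying Braden's theorem to an action that moves the base $\Aone$ is also his.

Chen shows that a comparison map becomes invertible after hyperbolic restriction.
That functor is conservative only on equivariant objects whose support is bounded
on one side, so he has to control the support of $\cK$. The new step here is to
prove orthogonality instead (Proposition~\ref{prop-orth}), which can be done on each
$Z$ separately. As a result we need none of the following parts of \cite{Ch}
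(numbered as in the arXiv version):
\begin{itemize}
\item the Vinberg degeneration and the support estimate drawn from it
(\S\S1.2, 2.5);
\item the closure relations of the semi-infinite strata and the conservativity
lemma (\S\S C.3, 3.2);
\item the axiomatic framework of correspondences between Braden $4$-tuples, and
pro-categories (\S3.1);
\item the linearity of partially defined adjoints (\S B.8);
\item the prior proof of compact generation and dualizability (Appendix~D).
These become corollaries.
\end{itemize}
We use no result of \cite{Ch}, and we do not assume that $[G,G]$ is simply connected.
Beyond the standard formalism of D-modules and affine Grassmannians, our only input
is Braden's theorem for schemes of finite type. We do not treat the further results
of \cite{Ch}: the variants with arc group equivariance or Iwahori level,
factorization, and the comparison with global nearby cycles.

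\subsubsection{Other work}
For a Borel subgroup, the equivalence in Theorem~\ref{C} also follows from results
of Raskin \cite{Ra}; see \cite[\S1.1.7]{Ch}. Limits of sheaves under a $\Gm$-action
were studied in \cite{ENV}, and their equivariance in \cite{AM}. In finite
dimensions, \cite{BFO} and \cite{CY} express such nearby cycles through averaging
functors, and Theorem~\ref{Dthm} is a statement of the same kind. The argument of
\cite{CY} rests on transversality of orbits in a smooth variety. The degeneration
of the diagonal is also the basis of the proof of Braden's theorem in \cite{DG}.

\subsection{Organization of this paper}
The results are stated in \S\ref{s-statements}. The tools are collected in
\S\ref{s-prep}, and the results are proved in \S\ref{s-proofs}.
Appendix~\ref{s-app} proves two standard geometric lemmas.

\subsection{Notations and conventions}

\begin{convn}(Categories)
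The ground field $k$ is algebraically closed of characteristic $0$. DG categories are
cocomplete, functors between them are continuous, and $\Hom$ denotes the mapping
complex. An object $a$ is \emph{left orthogonal} to $b$ if $\Hom(a,b)=0$.
\end{convn}

\begin{notn}(D-modules)
For an indscheme $T$ of ind-finite type, $\D(T)$ is its category of D-modules and
$\omega_T$ is the dualizing object; see \cite{GR}. The notation $\cF|_{T'}$ always
means $!$-pullback. Direct images under closed embeddings are omitted from the
notation. We have $\D(T)\otimes\D(T')\simeq\D(T\times T')$, and the Verdier pairing
$\CdR(T,-\otimes^!-)$ identifies $\D(T)\otimes\cE$ with $\Funct(\D(T),\cE)$. A kernel
$\cN\in\D(T\times T')$ corresponds to the functor
\[F_\cN(\cF):=p_{2,*}(p_1^!\cF\otimes^!\cN).\]
We write $\cN^\sigma$ for $\cN$ with the two factors exchanged.
\end{notn}

\begin{convn}(Coefficients)
The letter $\cE$ denotes an arbitrary DG category. For a functor $\Phi$ between
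categories of D-modules, we also write $\Phi$ for $\Phi\otimes\Id_\cE$. Isomorphisms,
triangles, colimits and adjunctions of continuous functors persist after tensoring
with $\cE$. The coefficients are what gives us access to tensor products and
coinvariants.
\end{convn}

\section{Statements of the results}\label{s-statements}

\subsection{The players}
Fix a smooth connected projective curve $X$ and a non-empty finite set $I$. Let $S$
be either $X^I$ or a closed point of $X$. Let $f:Y\to S$ be the corresponding
Grassmannian, so $Y=\Gr_{G,I}$ or $Y=\Gr_G$. It classifies $G$-torsors on $X$
trivialized away from the divisor $\Sigma\subset X\times S$, the sum of the marked
points. Let $\cU^+$ and $\cU^-$ be the loop groups of $U$ and $U^-$ over $S$. They act
on $Y$ by changing the trivialization, and so does $\Gm$ through $\gamma$.

We use invariants and coinvariants in the sense of \cite{Ber} and
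\cite[\S2.17]{Ra}. They are described explicitly in \S\ref{ss-inv}. Put
$\SI^\pm:=\D(Y)^{\cU^\pm}$. There are functors
\[\oblv^\pm:\SI^\pm\to\D(Y),\qquad \pr^\pm:\D(Y)\to\D(Y)_{\cU^\pm},\]
and $\oblv^\pm$ is fully faithful.

\subsection{Nearby cycles and the main theorem}

\begin{constr}
Consider the closed embedding
\[\Gamma:Y\times\Gm\to Y\times_SY\times\Gm,\qquad (x,t)\mapsto(x,t\cdot x,t).\]
Let $\Psi$ be the full nearby cycles functor for $Y\times_SY\times\Aone\to\Aone$,
normalized to be t-exact. Define
\[\cK:=\Psi(\Gamma_*\omega_{Y\times\Gm})[-1]\in\D(Y\times_SY)\subset\D(Y\times Y).\]
\end{constr}

\begin{rem}
The interpolation Grassmannian $\on{VinGr}^\gamma_{G,I}$ of \cite{FKM} is a closed
sub-indscheme of $Y\times_SY\times\Aone$ that equals the image of $\Gamma$ over $\Gm$.
Nearby cycles commute with closed embeddings, so $\cK$ can be computed there. Thus it
is the kernel of \cite[Construction 1.3.5]{Ch}.
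\end{rem}

\begin{rem}\label{rem-sym}
Replacing $(P,\gamma)$ by $(P^-,\gamma^{-1})$ exchanges $\cU^+$ with $\cU^-$ and
transposes the image of $\Gamma$. It therefore replaces $\cK$ by $\cK^\sigma$. This is
what we mean by ``symmetry''.
\end{rem}

\begin{prop}\label{prop-unip}
The monodromy of $\cK$ is locally unipotent.
\end{prop}

The case $\cE=\Vect$ of the next theorem gives \cite[Theorem 1.3.6]{Ch}.

\begin{thm}\label{thm-main}
(1) The functor $F_\cK$ maps $\D(Y)\otimes\cE$ into the full subcategory
$(\D(Y)\otimes\cE)^{\cU^-}$. Its restriction to this subcategory is canonically and
$\D(S)$-linearly isomorphic to the identity.

(2) The same holds for $F_{\cK^\sigma}$ and $\cU^+$.
\end{thm}

\subsection{The duality and the long intertwining functor}
Theorems~\ref{A} and~\ref{B} are contained in the first corollary below.
Theorems~\ref{C} and~\ref{Dthm} are contained in the second and third.

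\begin{cor}\label{cor-dual}
(1) The natural functors
\begin{gather*}
\SI^\pm\otimes\,\cE\to(\D(Y)\otimes\cE)^{\cU^\pm},\qquad
\SI^+\otimes\SI^-\to\D(Y\times Y)^{\cU^+\times\cU^-},\\
\SI^+\otimes_{\D(S)}\SI^-\to\D(Y\times_SY)^{\cU^+\times_S\cU^-}
\end{gather*}
are equivalences, and $\cK$ belongs to the last two categories.

(2) The object $\cK$ and the Verdier pairing $\SI^-\otimes\SI^+\to\Vect$ are the unit
and counit of a duality in $\DGCat$.

(3) The object $\cK$ and the pairing
$f_*(-\otimes^!-):\SI^-\otimes_{\D(S)}\SI^+\to\D(S)$ are the unit and counit of a
duality of $\D(S)$-module categories.
\end{cor}

\begin{cor}\label{cor-long}
The functor $\pr^+\circ\oblv^-:\SI^-\to\D(Y)_{\cU^+}$ is an equivalence. The functor
$F_\cK:\D(Y)\to\SI^-$ factors uniquely through $\pr^+$ and induces the inverse
equivalence. The same holds with the signs exchanged and $\cK^\sigma$ in place of $\cK$.
\end{cor}

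\begin{cor}\label{cor-adj}
For monodromic $\cF\in\D(Y)$ (Definition~\ref{defn-mon}) and $\cH\in\SI^-$, there is a
natural isomorphism $\Hom(F_\cK(\cF),\cH)\simeq\Hom(\cF,\cH)$. The categories
$\SI^\pm$ and $\D(Y)_{\cU^\pm}$ are compactly generated.
\end{cor}

\section{Preparations}\label{s-prep}

\subsection{Nearby cycles}\label{ss-nearby}
Let $T$ be an indscheme of ind-finite type. Consider the maps
\[j:T\times\Gm\to T\times\Aone,\qquad i:T\times0\to T\times\Aone,\qquad
\pi:T\times\Aone\to T.\]
The left adjoint $j_!$ of $j^!$ is defined on ind-holonomic objects $\cM$. Put
$\psi(\cM):=i^!j_!\cM[1]$, so that there is a triangle
\begin{equation}\label{eq-triangle}
j_!\cM\to j_*\cM\to i_*\psi(\cM).
\end{equation}
All three terms commute with colimits, with direct image under closed embeddings,
with pullback under smooth maps over $\Aone$, and with exterior product by a
holonomic D-module.

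Let $\Log$ be the D-module $\cO_\Gm[\log t]$ on $\Gm$, placed in the same degree as
the constant sheaf $k_\Gm=\omega_\Gm[-2]$. It is a union of iterated extensions of
$k_\Gm$. For $c\in k/\mathbb Z$, its twist $t^c\Log$ is a union of iterated extensions
of the Kummer sheaf $\chi_c:=t^ck_\Gm$. Beilinson's formula \cite{Be} for unipotent
nearby cycles, applied to each eigenvalue of the monodromy, reads
\begin{equation}\label{eq-beilinson}
\Psi(\cN)\simeq\bigoplus_{c\in k/\mathbb Z}i^!j_!(\cN\otimes t^c\Log).
\end{equation}
Here $\cN$ is regular ind-holonomic, and the twist is normalized by
$\cN\otimes k_\Gm=\cN$. The summand $c=0$ is the unipotent part.

The operator $t\partial_t$ on $k[t^{\pm1}][\log t]$ is surjective with kernel $k$, so
$\CdR(\Log)=k$. The $*$-fiber of $\Log$ at $1$ is $k[\log t]$. Sending $\log t$ to $0$
gives a map
\[\epsilon:\Log\to\delta_1,\]
which is an isomorphism on de Rham cohomology.

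\subsection{Monodromic objects and Braden's theorem}
Let $T$ be a separated scheme of finite type with an action $a:T\times\Gm\to T$. For
$\cG\in\D(\Gm)$, write $\cG\star\cF:=a_*(\cF\boxtimes\cG)$.

\begin{defn}\label{defn-mon}
The category $\D(T)^\mon$ of \emph{monodromic} objects is generated under colimits by
the equivariant objects, that is, by the pullbacks from $T/\Gm$. An object of $\D(Y)$
is monodromic if its restrictions to all $\Gm$-stable closed subschemes of finite
type are.
\end{defn}

\begin{lem}\label{lem-mon}
The map $\epsilon:\Log\star\cF\to\cF$ is an isomorphism for $\cF\in\D(T)^\mon$. The
functor $\D(T)^\mon\otimes\cE\to\D(T)\otimes\cE$ is fully faithful.
\end{lem}

\pf Let $\cQ$ be the cone of $\Log\to\delta_1$. For equivariant $\cF$ we have
$\cQ\star\cF\simeq\CdR(\cQ)\otimes\cF=0$. This proves the first claim.

For any $\cF$, the object $k_\Gm\star\cF$ is equivariant, so $\Log\star\cF$ is
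monodromic. Hence $\Log\star\cQ\star\cF\simeq\cQ\star\Log\star\cF=0$. By
\cite[Proposition 5.2.7.4]{Lu}, $\epsilon$ exhibits the continuous functor
$\Log\star-$ as the right adjoint of the inclusion of $\D(T)^\mon$. The unit of this
adjunction stays invertible after tensoring with $\cE$.
\done{Lemma \ref{lem-mon}}

Let $T^0$, $T^+$ and $T^-$ be the fixed locus, the attractor and the repeller. They
come with maps $T\xleftarrow{p^\pm}T^\pm\xrightarrow{q^\pm}T^0$, where $q^+$ and $q^-$
take the limit of $\lambda\cdot x$ as $\lambda\to0$ and $\lambda\to\infty$
respectively. Put
\[h_T:=q^+_*\circ p^{+,!},\qquad \nabla_T:=p^-_*\circ q^{-,!}.\]
The values of $\nabla_T$ are equivariant. We use Braden's theorem \cite{Br} in the
form given by Drinfeld and Gaitsgory \cite[\S0.3.1, \S3]{DG}.

\begin{thm}[Braden]\label{thm-braden}
The functor $h_T:\D(T)^\mon\to\D(T^0)$ is left adjoint to
$\nabla_T:\D(T^0)\to\D(T)^\mon$.
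\end{thm}

\subsection{Geometric input}
Call a $\Gm$-stable closed subscheme $Z\subset Y$ a \emph{piece} if it has an
equivariant closed embedding into the projectivization of a finite-dimensional
representation of $\Gm$. We need two facts about $Y$, both proved in
Appendix~\ref{s-app}. By symmetry, they also hold for $\cU^-$ and the inverse action
of $\Gm$.

\begin{lem}\label{lem-models}
The group $\cU^+$ is an increasing union of pro-unipotent group schemes $N_n$ over
$S$. For each $n$, the indscheme $Y$ is an increasing union of $N_n$-stable pieces
$Z_{n,m}$ with the following properties.

(1) $N_n$ acts on $Z_{n,m}$ through a quotient $H_{n,m}$, whose underlying scheme is a
vector bundle over $S$.

(2) The map $(u,t)\mapsto u_t:=\gamma(t)u\gamma(t)^{-1}$ descends to $H_{n,m}$ and
extends to $t\in\Aone$, with $u_0=1$.
\end{lem}

\begin{lem}\label{lem-iwasawa}
Let $W$ be an affine scheme of finite type, and let $y:W\times\Aone\to Y$ be a map with
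$y(w,\lambda t)=\lambda\cdot y(w,t)$. Then $y(-,1)=g\cdot y(-,0)$ for some
$g\in\cU^+(W)$.
\end{lem}

\subsection{Invariant objects}\label{ss-inv}

\subsubsection{The definitions}\label{sss-inv}
We spell out invariants and coinvariants for $\cU^+$; compare \cite[\S1.2]{Ga}. The
case of $\cU^-$ is symmetric.

Let $(H,Z)=(H_{n,m},Z_{n,m})$, and let $a,p:H\times_SZ\to Z$ be the action and the
projection. Since $p$ is a vector bundle, the $H$-equivariant objects form a full
subcategory of $\D(Z)\otimes\cE$ closed under colimits. An object $\cF$ belongs to it
if and only if
\begin{equation}\label{eq-inv}
a^!\cF\simeq p^!\cF.
\end{equation}
Any isomorphism will do, because it identifies $\cF\simeq p_*p^*\cF$ with the average
$p_*a^*\cF$.

An object of $\D(Y)\otimes\cE$ is $N_n$-invariant if its restriction to each $Z_{n,m}$
is $H_{n,m}$-equivariant. The direct image of an equivariant object on one $Z_{n,m}$
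is an example. An object is $\cU^+$-invariant if it is $N_n$-invariant for all $n$.
These conditions are preserved by shifts, colimits, the action of $\D(S)$, and
functors $\cE\to\cE'$.

Coinvariants corepresent invariant functors. In terms of kernels, this means that
composition with $\pr^+$ gives an equivalence
\begin{equation}\label{eq-coinv}
\Funct(\D(Y)_{\cU^+},\cE)\simeq(\D(Y)\otimes\cE)^{\cU^+}.
\end{equation}

\begin{lem}\label{lem-filt}
Let $\cH\in(\D(Y)\otimes\cE)^{\cU^-}$.

(1) For each piece $Z$, the object $\cH|_Z$ is a finite iterated extension of objects
$\nabla_Z(\cG)$ with $\cG\in\D(Z^0)\otimes\cE$.

(2) If $\cH|_{Z^0}=0$ for all pieces $Z$, then $\cH=0$.

(3) The map $\epsilon:\Log\star\cH\to\cH$ is an isomorphism.
\end{lem}

\pf Embed $Z$ in $\mathbb P(V)$. Choose a basis $v_0,v_1,\dots$ of $V$ consisting of
weight vectors, with non-decreasing weights. Let $w_r:W_r\to Z$ be the locus where the
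last nonzero coordinate is the $r$-th. The $W_r$ are the successive differences of a
finite closed filtration of $Z$. So $\cH|_Z$ is an iterated extension of the objects
$w_{r,*}(\cH|_{W_r})$.

The scheme $W_r$ is closed in an affine space on which $\Gm$ acts with weights
$\le0$. Hence it is affine, and the limit at $\lambda=\infty$ defines a map
$q_r:W_r\to B_r:=W_r\cap Z^0$. Since the $W_r$ partition $Z$, we have
$W_r=(q^-)^{-1}(B_r)$ up to nilpotents.

By Lemma~\ref{lem-iwasawa} for $\cU^-$, the two maps $w_r,q_r:W_r\to Y$ satisfy
$w_r=g\cdot q_r$ for some $g\in\cU^-(W_r)$. The pair $(g,q_r)$ gives a map from $W_r$ to
one of the schemes $H_{n,m}\times_SZ_{n,m}$ for $\cU^-$. Pulling back \eqref{eq-inv}
along it gives $\cH|_{W_r}\simeq q_r^!(\cH|_{B_r})$. Write $b_r:B_r\to Z^0$ for the
inclusion. By base change,
\[w_{r,*}(\cH|_{W_r})\simeq\nabla_Z\bigl(b_{r,*}(\cH|_{B_r})\bigr).\]
This proves (1) and (2). Convolution commutes with restriction to $Z$, and $\epsilon$
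is invertible on the values of $\nabla_Z$ by Lemma~\ref{lem-mon}. So (1) implies (3).
\done{Lemma \ref{lem-filt}}

\section{Proofs}\label{s-proofs}

Let $Z$ be a piece or $Y$ itself, and let $\cG\in\D(\Gm)$ be ind-holonomic. Put
\[\cM_Z(\cG):=\Gamma_*(\omega_Z\boxtimes\cG),\qquad
\cK_Z(\cG):=\psi(\cM_Z(\cG))\in\D(Z\times_SZ).\]
If $Y$ is an increasing union of pieces $Z_m$, then $\omega_Y=\colim\omega_{Z_m}$, and
so $\cM_Y(\cG)=\colim\cM_{Z_m}(\cG)$. Since $\omega_\Gm=k_\Gm[2]$, formula
\eqref{eq-beilinson} becomes
\begin{equation}\label{eq-K}
\cK\simeq\bigoplus_{c\in k/\mathbb Z}\cK_Y(t^c\Log).
\end{equation}

\subsection{Equivariance and monodromy}

\begin{lem}\label{lem-equiv}
The object $\cK_Y(\cG)$ is $\cU^+$-invariant in the first variable and
$\cU^-$-invariant in the second.
\end{lem}

\pf By symmetry it is enough to treat the first variable. Let
$(H,Z)=(H_{n,m},Z_{n,m})$. Consider the two maps
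$H\times_SZ\times_SZ\times\Aone\to Z\times_SZ\times\Aone$ given by
\[\alpha(u,x,y,t)=(ux,u_ty,t),\qquad p(u,x,y,t)=(x,y,t).\]
They differ by an automorphism of the source, so both are smooth. Since
$t\cdot(ux)=u_t(t\cdot x)$, the image of $\Gamma$ has the same preimage under both.
Both preserve $t$, so $\alpha^!\cM_Z(\cG)\simeq p^!\cM_Z(\cG)$.

Now apply $\psi$. At $t=0$, the map $\alpha$ is the action on the first variable, so
$\cK_Z(\cG)$ satisfies \eqref{eq-inv} in that variable. Therefore
$\cK_Y(\cG)=\colim_m\cK_{Z_{n,m}}(\cG)$ is $N_n$-invariant. This holds for every $n$.
\done{Lemma \ref{lem-equiv}}

From now on, $\Gm$ acts on $Y\times Y\times\Aone$ by
\begin{equation}\label{eq-action}
\lambda\cdot(x,y,t)=(x,\lambda\cdot y,\lambda t).
\end{equation}
This action preserves the image of $\Gamma$, where it only rescales $t$.

\subsubsection{Proof of Proposition \ref{prop-unip}}
By \eqref{eq-K}, it is enough to show that $\cK_Y(\chi_c)=0$ for $c\ne0$. The
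$!$-pullback of $\cM_Y(\chi_c)$ along the action map \eqref{eq-action} is
$\chi_c[2]\boxtimes\cM_Y(\chi_c)$. Applying $\psi$, we get the same property for
$\cK_Y(\chi_c)$.

Let $Z$ be a piece, and let $\cR$ be the restriction of $\cK_Y(\chi_c)$ to
$Y\times Z^0$. The action on $Y\times Z^0$ is trivial, so
$\omega_\Gm\boxtimes\cR\simeq\chi_c[2]\boxtimes\cR$. Integrating over $\Gm$ gives
$\cR=0$, because $\CdR(\chi_c)=0$ while $\CdR(\omega_\Gm)\neq0$. Now apply
Lemma~\ref{lem-equiv} and Lemma~\ref{lem-filt}(2) in the second variable, with
$\cE=\D(Y)$.
\done{Proposition \ref{prop-unip}}

\subsection{The error term}

\begin{constr}
Write $\cM_Z:=\cM_Z(\Log)$, and define
\[\cC_Z:=\pi_*j_!\cM_Z,\qquad \cC:=\cC_Y,\qquad \cA:=\pi_*j_*\cM_Y.\]
We have just seen that $\cK=\psi(\cM_Y)$. So \eqref{eq-triangle} gives a triangle
$\cC\to\cA\to\cK$ in $\D(Y\times_SY)$. The projection formula gives
$F_\cA=\Log\star-$. Hence for $\cF\in\D(Y)\otimes\cE$ there is a natural triangle
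\begin{equation}\label{eq-main}
F_\cC(\cF)\to\Log\star\cF\to F_\cK(\cF).
\end{equation}
\end{constr}

\begin{prop}\label{prop-orth}
For all $\cF\in\D(Y)\otimes\cE$ and $\cH\in(\D(Y)\otimes\cE)^{\cU^-}$, we have
$\Hom(F_\cC(\cF),\cH)=0$.
\end{prop}

\pf Let $Z$ be a piece, and let $T:=Z\times Z\times\Aone$ with the action
\eqref{eq-action}.

The object $\cM_Z(k_\Gm)$ is a shift of the dualizing sheaf of a $\Gm$-stable
subscheme. So it is equivariant, and so is its $!$-extension. By base change, the
functor with kernel $\pi_*j_!\cM_Z(k_\Gm)$ has equivariant values, because $\Gm$ acts
trivially on the first factor. Passing to extensions and colimits, we see that
$j_!\cM_Z$ lies in $\D(T)^\mon$ and that $F_{\cC_Z}$ maps $\D(Z)$ into $\D(Z)^\mon$.

We have
\[T^0=Z\times Z^0\times0,\qquad T^+=Z\times Z^+\times\Aone,\qquad
T^-=Z\times Z^-\times0.\]
In particular $j^!\circ\nabla_T=0$. By Braden's theorem for $T$, every
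$\cG\in\D(T^0)$ satisfies
\[\Hom(h_T(j_!\cM_Z),\cG)\simeq\Hom(j_!\cM_Z,\nabla_T\cG)
\simeq\Hom(\cM_Z,j^!\nabla_T\cG)=0.\]
Thus $h_T(j_!\cM_Z)=0$. By base change this object is $(\Id\otimes h_Z)(\cC_Z)$, which
is the kernel of $h_Z\circ F_{\cC_Z}$. Hence
\[h_Z\circ F_{\cC_Z}=0.\]

Tensor Braden's adjunction for $Z$ with $\cE$. By Lemma~\ref{lem-mon}, mapping
complexes in $\D(Z)^\mon\otimes\cE$ agree with those in $\D(Z)\otimes\cE$. So
$F_{\cC_Z}(\cF|_Z)$ is left orthogonal to $\nabla_Z(\cG)$ for all
$\cG\in\D(Z^0)\otimes\cE$. By Lemma~\ref{lem-filt}(1), it is left orthogonal to
$\cH|_Z$.

Finally, write $Y$ as an increasing union of pieces $Z_m$. Then $\cC=\colim\cC_{Z_m}$,
and so
\[\Hom(F_\cC(\cF),\cH)\simeq
\lim_m\Hom\bigl(F_{\cC_{Z_m}}(\cF|_{Z_m}),\cH|_{Z_m}\bigr)=0.\]
\done{Proposition \ref{prop-orth}}

\begin{rem}
It matters that the colimit is taken last. Hyperbolic restriction on all of $Y$ kills
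the invariant object $\omega_Y$ when $P\ne G$; see \cite[Warning 3.2.2]{Ch}. So its
vanishing on $F_\cC(\cF)$ would not be enough. The pieces $Z_m$ need not be stable
under $\cU^-$, since we never claim that $F_{\cC_{Z_m}}(\cF|_{Z_m})$ is invariant.
\end{rem}

\subsection{Proof of Theorem \ref{thm-main}}
By symmetry it is enough to prove (1). The kernel $\cK$ is $\cU^-$-invariant in the
second variable by Lemma~\ref{lem-equiv}. The object $F_\cK(\cF)$ is obtained from
$\cK$ by applying a functor $\D(Y)\to\cE$ in the first variable, so it is invariant.

Suppose that $\cF$ is invariant. By Lemma~\ref{lem-filt}(3), the first arrow in
\begin{equation}\label{eq-zigzag}
\cF\xleftarrow{\ \epsilon\ }\Log\star\cF\longrightarrow F_\cK(\cF)
\end{equation}
is invertible. Two terms of the triangle \eqref{eq-main} are now invariant, so
$F_\cC(\cF)$ is invariant too. By Proposition~\ref{prop-orth} it is left orthogonal to
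itself, hence zero. So the second arrow is invertible as well.

Both arrows are $\D(S)$-linear, because they are induced by maps of kernels
$\Delta_*\omega_Y\leftarrow\cA\to\cK$ on $Y\times_SY$.
\done{Theorem \ref{thm-main}}

\subsection{Proofs of the corollaries}

\subsubsection{Proof of Corollary \ref{cor-dual}}
Write $F_\cK=\oblv^-\circ R$ with $R:\D(Y)\to\SI^-$. Theorem~\ref{thm-main} for $\Vect$
gives $R\circ\oblv^-\simeq\Id$. Theorem~\ref{thm-main} for $\cE$ says that
$(\oblv^-\circ R)\otimes\Id_\cE$ is the identity on invariant objects. So
$R\otimes\Id_\cE$ is inverse to $\SI^-\otimes\,\cE\to(\D(Y)\otimes\cE)^{\cU^-}$. The
case of $\SI^+$ is symmetric.

In particular, $\SI^+\otimes\SI^-\simeq(\D(Y)\otimes\SI^-)^{\cU^+}$, and
$\D(Y)\otimes\SI^-$ consists of the objects of $\D(Y\times Y)$ that are invariant in
the second variable. Since $\SI^-$ is a retract of $\D(Y)$, invariance in the first
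variable can be tested in $\D(Y\times Y)$. This gives the second equivalence.

For the third, note that
\[\SI^+\otimes_{\D(S)}\SI^-\simeq(\SI^+\otimes\SI^-)\otimes_{\D(S\times S)}\D(S).\]
The adjunction $(\Delta_*,\Delta^!)$ for the diagonal of $S$ is
$\D(S\times S)$-linear, and $\Delta_*$ is fully faithful. So the right-hand side is
the full subcategory of $\SI^+\otimes\SI^-$ of objects supported on $Y\times_SY$. It
contains $\cK$ by Lemma~\ref{lem-equiv}. This proves (1).

In both (2) and (3), the two compositions in the axioms of a duality are
$F_\cK|_{\SI^-}$ and $F_{\cK^\sigma}|_{\SI^+}$. By Theorem~\ref{thm-main}, they are
$\D(S)$-linearly isomorphic to the identity.
\done{Corollary \ref{cor-dual}}

\subsubsection{Proof of Corollary \ref{cor-long}}
By \eqref{eq-coinv} and Corollary~\ref{cor-dual}(1), composition with
$\pr^+\circ\oblv^-$ is the functor
\[\Funct(\D(Y)_{\cU^+},\cE)\simeq(\D(Y)\otimes\cE)^{\cU^+}\simeq\SI^+\otimes\,\cE
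\to\Funct(\SI^-,\cE),\]
where the last arrow comes from the Verdier pairing. By Corollary~\ref{cor-dual}(2), it
is an equivalence for every $\cE$. Hence $\pr^+\circ\oblv^-$ is an equivalence.

The kernel of $R$ is $\cK\in(\D(Y)\otimes\SI^-)^{\cU^+}$, so $R$ factors uniquely
through $\pr^+$. The resulting functor is the inverse because
$R\circ\oblv^-\simeq\Id$. The last claim follows by symmetry.
\done{Corollary \ref{cor-long}}

\subsubsection{Proof of Corollary \ref{cor-adj}}
For monodromic $\cF$, the first arrow of \eqref{eq-zigzag} is invertible by
Lemma~\ref{lem-mon}. The second becomes invertible after applying $\Hom(-,\cH)$, by
Proposition~\ref{prop-orth}. This proves the first claim.

In particular, let $Z$ be a piece and let $\cG\in\D(Z^0)$ be compact. Then
$F_\cK(\cG)$ corepresents the continuous functor $\cH\mapsto\Hom(\cG,\cH|_{Z^0})$ on
$\SI^-$, so it is compact. These objects generate $\SI^-$ by
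Lemma~\ref{lem-filt}(2). The other three categories are covered by symmetry and
Corollary~\ref{cor-long}.
\done{Corollary \ref{cor-adj}}

\appendix
\section{Geometric miscellanea}\label{s-app}

Both lemmas are known in substance. For the first, compare \cite[\S2.19]{Ra}. The
second is a form of the description of attractors in \cite{HR}. We prove it by the
usual lifting argument for torsors on $\Aone/\Gm$; compare \cite[\S1]{He}.

\subsection{Proof of Lemma \ref{lem-models}}
Choose a faithful representation $V$ of $G$, and let $V=\bigoplus_dV_d$ be the grading
given by $\gamma$. Twist $V$ and $U$ by the line bundle $\cO(n\Sigma)$ through
$\gamma$. On $X\times S$ we obtain the vector bundle
\[\cV_n:=\bigoplus_dV_d\otimes\cO(nd\,\Sigma)\]
and a subgroup scheme $U_n\subset\on{GL}(\cV_n)$. Away from $\Sigma$ they are $V$ and
$U$. In root coordinates, $U_n$ is the sum of the line bundles
$\cO(n\langle\alpha,\gamma\rangle\Sigma)$ over the roots $\alpha$ of $U$. Let $N_n$ be
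the group of sections of $U_n$ on the formal neighborhood of $\Sigma$. Since all
$\langle\alpha,\gamma\rangle$ are positive, the $N_n$ increase and exhaust $\cU^+$.

Let $Z_{n,m}\subset Y$ be the locus of torsors $\cP$ with
\[\cV_n(-m\Sigma)\subset V_\cP\subset\cV_n(m\Sigma).\]
For fixed $n$, these loci exhaust $Y$ and are stable under $N_n$ and $\Gm$. Since $G$
is reductive, $Y$ is closed in the Grassmannian of $\on{GL}(V)$; see
\cite[\S\S1.2, 3.1]{Zh}. So $Z_{n,m}$ is closed in the Grassmannian of subbundles of a
graded vector bundle on $S$, namely the direct image of
$\cV_n(m\Sigma)/\cV_n(-m\Sigma)$. As $S$ is projective, the Pl\"ucker embedding shows
that $Z_{n,m}$ is a piece.

The group $N_n$ acts on this vector bundle through the group $H_{n,m}$ of sections of
$U_n$ on $2m\Sigma$. In root coordinates, $H_{n,m}$ is a vector bundle over $S$ on
which $\gamma$ acts linearly with positive weights. This gives (1) and (2).
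\done{Lemma \ref{lem-models}}

\subsection{Proof of Lemma \ref{lem-iwasawa}}
The map $f\circ y$ is $\Gm$-invariant, so it comes from a map $W\to S$. Let
$\cD=\on{Spec}A$, where $A$ is the ring of functions on the completion of $X\times W$
along $\Sigma$. Let $\cD^\times\subset\cD$ be the complement of $\Sigma$.

The map $y$ gives a $G$-torsor $\cP$ on $\cD\times\Aone$, with a trivialization $\beta$
on $\cD^\times\times\Aone$. Since $y$ is equivariant and points of $Y$ have no
automorphisms, the action of $\Gm$ on $\Aone$ lifts to $\cP$, with
$\beta(\lambda\cdot e)=\gamma(\lambda)\beta(e)$. Let $(\cP',\beta')$ be the same data
for the equivariant map $(w,t)\mapsto y(w,0)$. The two pairs agree at $t=0$.

We claim that this identification extends to an equivariant isomorphism
$\theta:\cP'\to\cP$. The scheme $\on{Isom}(\cP',\cP)$ is the spectrum of a smooth
graded $A[t]$-algebra $B$, and we are given a graded homomorphism $B\to A[t]/(t)$. By
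smoothness, a graded $A[t]$-algebra homomorphism $B\to A[t]/(t^r)$ lifts to
$A[t]/(t^{r+1})$. The components of the lift that shift degrees take values in the
square-zero ideal $(t^r)$. So its degree-preserving component is again a homomorphism
and a lift. The successive graded lifts stabilize in each degree. They define a graded
homomorphism $B\to A[t]$, which is the desired $\theta$.

The composite $\beta\circ\theta\circ(\beta')^{-1}$ is a map
$g:\cD^\times\times\Aone\to G$ with
\[g(0)=1,\qquad g(\lambda t)=\gamma(\lambda)g(t)\gamma(\lambda)^{-1}.\]
Thus conjugation by $\gamma$ contracts $g(1)$ to $1$. This means that $g(1)$ lies in
$U(\cD^\times)=\cU^+(W)$; see \cite[\S2.1]{CGP}. At $t=1$, the isomorphism $\theta$
identifies $g(1)\cdot y(-,0)$ with $y(-,1)$.
\done{Lemma \ref{lem-iwasawa}}

\end{document}
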